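\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the bound for normal graph covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A normal cover of a graph consists of a cover by cliques and a cover by stable sets in which each of the cliques meets each of the stable sets. Gajser and Mohar proved that if the cliques have at most $c$ vertices and the stable sets at most $s$, then the graph has at most $2^{c+s}$ vertices. We prove this by one direct count, with no induction, linear algebra or outside result. Each vertex is assigned a red-blue coloring of at most $c+s-1$ vertices, and no two of these colorings have a common extension.

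We also observe that for fixed $c$ the largest such graphs have $\Theta(s^c)$ vertices, which answers a question of Gajser and Mohar.
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph and let $c,s$ be positive integers. A \emph{$(c,s)$-normal cover} of $G$ is a pair $(\mathcal C,\mathcal S)$ such that:
\begin{itemize}
\item[(1)] $\mathcal C$ is a family of cliques, each of size at most $c$, whose union is $V(G)$;
\item[(2)] $\mathcal S$ is a family of stable sets, each of size at most $s$, whose union is $V(G)$;
\item[(3)] $C\cap S\neq\emptyset$ for all $C\in\mathcal C$ and $S\in\mathcal S$.
\end{itemize}
A graph with such a cover is called \emph{$(c,s)$-normal}, or just \emph{normal}. Normal graphs were introduced by K\"orner~\cite{Korner} as an extension of perfect graphs, and they arise in the study of graph entropy~\cite{CKLMS}.

Let $N(c,s)$ be the largest order of a $(c,s)$-normal graph. The main theorem of Gajser and Mohar~\cite[Theorem~1.1]{GM} is that $N(c,s)\le 2^{c+s}$. In Section~\ref{upper} we prove it in the following form.

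\begin{theorem}\label{main}
Every $(c,s)$-normal graph has at most $2^{c+s-1}$ vertices. In particular, $N(c,s)\le 2^{c+s}$.
\end{theorem}

Our contribution is the proof, not the factor of two. The argument in~\cite{GM} uses a reduction algorithm that deletes vertices and contracts edges, a lemma on matrix rank, an induction bounding $|\mathcal C|+|\mathcal S|$ for minimal covers, and a second induction on $c+s$. None of these is needed here.

Other proofs can be extracted from work on set-pair systems, although we have not seen this done for normal graphs. An \emph{intersecting set-pair system} is a list of pairs of finite sets $(A_i,B_i)$ such that $A_i\cap B_j=\emptyset$ if and only if $i=j$. The first step of our proof produces such a system with ground set $V(G)$, much as Tuza~\cite{Tuza85} does for critical hypergraphs. From there one could continue in several known ways. Tuza~\cite{Tuza85} bounds the ground set by removing points in rounds and applying the theorem of Bollob\'as~\cite{Bollobas} in each round. Nagy and Patk\'os~\cite[Section~3]{NP} charge each point to the first pair containing it, and apply the skew version of that theorem to a sequence of truncated systems. The closest work is by Iarovikova, Kupavskii, Liu, Lobatskii and Shubin~\cite[Section~2.1]{IKLLS}. They combine a random coloring with a random ordering of the pairs, and estimate an exponential moment to obtain a degree-weighted inequality, which yields the better bound $2^{c+s-2}$. That bound is also a special case of a weighted inequality for cross-intersecting families stated in~\cite[Section~5]{IKLLS}. Its proof is deferred there to a separate section, which we have not examined.

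We borrow the use of the first pair from~\cite{NP}. Counting the extensions of pairwise incompatible partial colorings is classical; see Hansel~\cite{Hansel} and Tuza~\cite{Tuza87}. The step that appears to be new is to \emph{switch} the color of a vertex in the first pair containing it. This gives one partial coloring for each vertex rather than for each pair. The vertices are then counted directly, and no weights, rounds or averaging over orderings are required.

Finally, in Section~\ref{further} we note what the same set pairs give when combined with known theorems: $N(c,s)=\Theta(s^c)$ for fixed $c$, and, by a recent result of King, Magnan and Palmer~\cite{KMP}, $N(c,c)\le c\,e^c$. The proof of Theorem~\ref{main} does not depend on that section.

\section{The upper bound on $N(c,s)$}\label{upper}

A \emph{pattern} is a coloring of some of the vertices of a graph with red and blue. Two patterns \emph{clash} at a vertex if one colors it red and the other blue.

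Let $(\mathcal C,\mathcal S)$ be a $(c,s)$-normal cover of a graph $G$ with $n$ vertices. Let $C_1,\dots,C_m$ be a minimal subfamily of $\mathcal C$ that covers $V(G)$. By minimality, each $C_i$ has a vertex $x_i$ lying in no other $C_j$. Choose $S_i\in\mathcal S$ containing $x_i$. A clique and a stable set share at most one vertex, so $C_i\cap S_i=\{x_i\}$. Let $P_i$ be the pattern that colors $C_i$ blue and $S_i\setminus\{x_i\}$ red.

\begin{lemma}\label{two}
If $i\neq j$, then $P_i$ and $P_j$ clash at two distinct vertices.
\end{lemma}

\begin{proof}
By (3), $C_i$ and $S_j$ share a vertex, and it is not $x_j$ because $x_j\notin C_i$. This vertex is blue in $P_i$ and red in $P_j$. By symmetry, another vertex is red in $P_i$ and blue in $P_j$.
\end{proof}

One clash is enough to prevent a common extension, so we can afford to lose the other.

\begin{proof}[Proof of Theorem~\ref{main}]
For each vertex $v$, take the first of the patterns $P_1,\dots,P_m$ that colors $v$, and switch the color of $v$ in it. Call the resulting pattern $Q_v$.

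We claim that $Q_u$ and $Q_v$ clash whenever $u\neq v$. If both come from the same $P_i$, they clash at $v$. Otherwise, say that $Q_u$ comes from $P_i$ and $Q_v$ from $P_j$, where $i<j$. By Lemma~\ref{two}, $P_i$ and $P_j$ clash at some vertex $w\neq u$. Also $w\neq v$, since $P_i$ colors $w$ while $P_j$ is the first pattern to color $v$. Neither switch affects $w$, so $Q_u$ and $Q_v$ clash at $w$.

Hence each of the $2^n$ red-blue colorings of $V(G)$ extends at most one of the $n$ patterns $Q_v$. Each $Q_v$ colors at most $c+s-1$ vertices, so it has at least $2^{n-(c+s-1)}$ extensions. Therefore $n\cdot 2^{n-(c+s-1)}\le 2^n$, that is, $n\le 2^{c+s-1}$.
\end{proof}

\section{Some further bounds on $N(c,s)$}\label{further}

Gajser and Mohar showed that $N(c,s)=\Theta(s^c)$ for $c\le3$, and asked for an upper bound polynomial in $s$ for each fixed $c$. In this section we use two known results about an intersecting set-pair system of $m$ pairs with $|A_i|\le a$ and $|B_i|\le b$ for all $i$. Bollob\'as~\cite{Bollobas} proved that $m\le\binom{a+b}{a}$. King, Magnan and Palmer~\cite[Theorem~1]{KMP} proved that $m\le e^{\sqrt{ab}}$ if, in addition, $|A_i\cap B_j|=1$ for all $i\neq j$. (They assume $m\ge2$; the case $m=1$ is trivial.)

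\begin{proposition}\label{bounds}
Let $c$ and $s$ be positive integers.
\begin{enumerate}[a)]
\item $\lceil s/c\rceil^c\le N(c,s)\le c\binom{c+s-1}{c}$. In particular, $N(c,s)=\Theta(s^c)$ for fixed $c$.
\item $N(c,s)\le c\,e^{\sqrt{c(s-1)}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the notation of Section~\ref{upper}, put $A_i=C_i$ and $B_i=S_i\setminus\{x_i\}$. Then $A_i\cap B_i=\emptyset$. For $i\neq j$, the set $A_i\cap B_j$ is nonempty by the proof of Lemma~\ref{two}, and it has only one element because $A_i$ is a clique and $B_j$ is stable. Since $n\le cm$, both upper bounds follow from the quoted results with $a=c$ and $b=s-1$.

For the lower bound we extend the tree-like examples of~\cite{GM}. Let $d=\lceil s/c\rceil$; we may assume $d\ge2$. The vertices are the nonempty words of length at most $c$ over an alphabet of $d$ letters, so there are at least $d^c$ of them. Two words are adjacent if one is a proper prefix of the other. For each word $w$ of length $c$, let $C_w$ be the clique formed by its $c$ nonempty prefixes. Let $S_w$ consist of $w$ and all words obtained from a member of $C_w$ by changing its last letter. Then $|S_w|=1+c(d-1)\le s$. The set $S_w$ is stable, because a proper prefix of one of its members is a proper prefix of $w$, and no such word lies in $S_w$.

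Every word extends to a word $w$ of length $c$, and so lies in some $C_w$. Changing its last letter before extending shows that it also lies in some $S_w$. Finally, $C_w\cap S_{w'}$ contains $w$ if $w=w'$, and otherwise contains the shortest prefix of $w$ that is not a prefix of $w'$. Thus the graph is $(c,s)$-normal.
\end{proof}

Part b) and~\cite[Theorem~1.2]{GM} give $\sqrt5^{\,c}\le N(c,c)\le c\,e^c$ for $c\ge6$. We do not know the correct base of the exponential.

\end{document}
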